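\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nn}{n_{\geq 0}}
\newcommand{\Gc}{\overline{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Inertia, Complements and Ramsey Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C50; Secondary 05C55, 05C69, 05D10.}

\begin{abstract}
For a graph $G$ on $n$ vertices, let $\nn(G)$ be the least number of nonnegative eigenvalues of a Hermitian weighted adjacency matrix of $G$. Like the Lov\'asz theta function and the minrank over a fixed field, this is an upper bound on the independence number. The latter two parameters satisfy $f(G)f(\Gc)\geq n$, so neither can certify that all cliques and independent sets of a graph have fewer than $\sqrt n$ vertices. Tang, Zhang and Elphick asked whether $\nn(G)\,\nn(\Gc)$ also has a polynomial lower bound.

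We show that it does not: there are graphs for which both $\nn(G)$ and $\nn(\Gc)$ are at most $\exp((\log n)^{2/3+o(1)})$. Counting eigenvalues is therefore enough to prove a superpolynomial lower bound on the diagonal Ramsey numbers. We deduce that a graph of inertia $n^{o(1)}$ can have minrank $n^{1-o(1)}$ over every field, and that such a graph can have Shannon capacity at least $\sqrt n$. We also show that $\nn(G)\,\nn(\Gc)\geq(\log n)^{4-o(1)}$ for every graph. For unweighted adjacency matrices, we prove the conjecture of Tang, Zhang and Elphick that the product is at least $n$, for all $n\geq1000$.
\end{abstract}
\maketitle

\section{Introduction}
The inertia bound is one of the basic eigenvalue bounds on the independence number, and much less is known about its strength than about that of its competitors. We first fix the notation.

Let $G=(V,E)$ be a simple graph, with complement $\Gc$, independence number $\alpha(G)$, clique number $\omega(G)$ and ordinary adjacency matrix $A_G$. A Hermitian matrix $A$ indexed by $V$ is a \emph{weighted adjacency matrix} of $G$ if $A(x,y)=0$ whenever $xy\notin E$; in particular, its diagonal is zero. Write $\nn(A)$ for the number of nonnegative eigenvalues of $A$. The \emph{inertia} $\nn(G)$ is the smallest value of $\nn(A)$ among these matrices. By Cauchy interlacing, it does not increase when we pass to an induced subgraph. This gives the inertia bound of Cvetkovi\'c \cite{Cve} and Calderbank--Frankl \cite{CF},
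\[
\alpha(G)\leq\nn(G).
\]
All logarithms are natural unless a base is shown, and implied constants are absolute unless indicated otherwise.

Most recent work on this bound concerns its failures. Sinkovic \cite{Sin} found a graph on which no real weights make it tight, and Kwan and Wigderson \cite{KW} showed that it is linear in the number of vertices for every $C_4$-free graph. Tang, Zhang and Elphick \cite{TZE} showed that it is unbounded on graphs with $\alpha(G)=2$. Chen and Zhang \cite{CZ} sharpened their estimates and proved that the random graph $\mathbb G(n,\frac12)$ has inertia of order $n/\log n$. See also \cite{ABM} for graph powers.

Here we ask how much the bound can prove. A standard test is to bound $\alpha(G)$ and $\omega(G)$ simultaneously, that is, to certify a Ramsey graph. The two other general algebraic bounds fail this test in the same way. One is the Lov\'asz theta function $\vartheta(G)$, which subsumes the weighted ratio bound. The other is the \emph{minrank} $\cH(G;\FF)$ of Haemers \cite{Hae}: the least rank of a matrix over the field $\FF$ that \emph{fits} $G$, meaning that it has ones on the diagonal and zeros at all pairs of distinct nonadjacent vertices. Every graph on $n$ vertices satisfies
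\begin{equation}\label{eq:barrier}
\vartheta(G)\,\vartheta(\Gc)\geq n
\qquad\text{and}\qquad
\cH(G;\FF)\,\cH(\Gc;\FF)\geq n.
\end{equation}
The first inequality is due to Lov\'asz \cite{Lov}. The second holds because the entrywise product of a matrix fitting $G$ and a matrix fitting $\Gc$ is the identity \cite{Pee}. So neither parameter gets below $\sqrt n$ for both $G$ and $\Gc$. The Ramsey constructions of Frankl--Wilson \cite{FW} and Alon \cite{Alon} avoid \eqref{eq:barrier} by using fields of different characteristics for the graph and its complement.

Tang, Zhang and Elphick noticed that the pentagon violates the exact analogue of \eqref{eq:barrier} for the inertia, the product being $4$. They asked what survives of it.

\begin{ques}[\cite{TZE}, Question 4.2]\label{q:main}
How small can $\nn(G)\,\nn(\Gc)$ be for a graph $G$ on $n$ vertices? Is it bounded below by a positive power of $n$?
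\end{ques}

Our main result is that there is no polynomial lower bound.

\begin{thm}\label{thm:main}
For every $n\geq3$, there is a graph $G$ on $n$ vertices such that
\[
\max\{\nn(G),\nn(\Gc)\}\leq\exp\bigl(O((\log n)^{2/3}\log\log n)\bigr).
\]
Both bounds are witnessed by real weighted adjacency matrices.
\end{thm}

In particular, the inertia bound alone proves that the Ramsey number $R(k,k)$ is at least $\exp((\log k)^{3/2-o(1)})$. Far better Ramsey graphs are known, both random \cite{Erd} and explicit \cite{Li}. What is new in Theorem~\ref{thm:main} is the certificate, which consists of the signs of the eigenvalues of two real matrices.

A common way to show that $\nn(G)$ is small is to find a real matrix of low rank fitting $G$; see Balla's observation in \cite[Proposition 4.5]{TZE}. By \eqref{eq:barrier}, this can work for only one of the two graphs in Theorem~\ref{thm:main}. For the other we introduce a different upper bound. Given $x\in\{0,1\}^m$, write $x_{<c}=(x_1,\dots,x_{c-1})$.

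\begin{defn}\label{def:nested}
For $1\leq c\leq m$, let $M_c$ be a nonzero real positive semidefinite matrix indexed by $\{0,1\}^{c-1}$. The sequence $M_1,\dots,M_m$ is \emph{nested} if, for every $c<m$ and every $f$ in the column space of $M_c$, the function $(x_1,\dots,x_c)\mapsto f(x_1,\dots,x_{c-1})$ lies in the column space of $M_{c+1}$. The \emph{graph of the sequence} has vertex set $\{0,1\}^m$. Distinct vertices $x,y$ are adjacent in it if
\[
M_c(x_{<c},y_{<c})\neq0,\qquad\text{where } c=\max\{i:x_i\neq y_i\}.
\]
\end{defn}

\begin{thm}\label{thm:nested}
If $G$ is the graph of a nested sequence $M_1,\dots,M_m$, then $\nn(G)\leq\rank M_m$.
\end{thm}

A nested sequence can be viewed as an orthogonal representation in dimension $\rank M_m$ in which the inner product changes from one coordinate to the next. Theorem~\ref{thm:nested} says that these changes cost nothing. We choose the inner products at random, and then use inclusion--exclusion to build a matrix of low rank fitting the complement.

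The construction also bears on the comparison of the inertia with the minrank, the theta function and the Shannon capacity $\Theta(G)$. Ihringer \cite{Ihr} found graphs with $\nn(G)=O(n^{1/2})$ and $\vartheta(G)=\Omega(n^{3/4})$. The graphs of \cite[Theorem 1.9]{TZE} have $\nn(G)\leq k^3+1$ and $\vartheta(G)\geq2^k$, where $2^k=n^{o(1)}$. We obtain the following.

\begin{thm}\label{thm:gaps}
There are graphs $G_n$ (for $n\geq3$) and self-complementary graphs $H_n$ (for $n$ divisible by $4$), each with $n$ vertices and with inertia at most $\exp(O((\log n)^{2/3}\log\log n))$, such that
\[
\min_{\FF}\cH(G_n;\FF)\geq n^{1-o(1)}
\qquad\text{and}\qquad
\vartheta(H_n)\geq\Theta(H_n)\geq\sqrt n.
\]
\end{thm}

Thus the ratio of the minrank to the inertia can be $n^{1-o(1)}$, which is the largest possible exponent. Moreover, neither the minrank nor the Shannon capacity is bounded by a polynomial in the inertia. For the minrank, this answers the second part of \cite[Question 4.6]{TZE}.

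We next turn to lower bounds. The bound recorded in \cite[Section 4.2]{TZE} is $\nn(G)\,\nn(\Gc)\geq\mu_n$, where $\mu_n=O((\log n)^2)$ is the minimum of $\alpha(G)\omega(G)$ over graphs on $n$ vertices. Whether this is tight was left open there. We show that it is not tight for any large $n$.

\begin{thm}\label{thm:lower}
If $G$ has $n$ vertices, inertia $k$ and clique number $\omega$, then
\begin{equation}\label{eq:clique}
\log n=O\bigl(\sqrt k\,\log(2k\omega)\log(2\omega)\bigr).
\end{equation}
Consequently, every graph on $n\geq3$ vertices satisfies
\[
\nn(G)\,\nn(\Gc)=\Omega\left(\frac{(\log n)^4}{(\log\log n)^8}\right).
\]
\end{thm}

Finally, the weights in Theorem~\ref{thm:main} are essential. Tang, Zhang and Elphick \cite[Conjecture 4.3]{TZE} conjectured that $\nn(A_G)\,\nn(A_{\Gc})\geq n$. They proved this for perfect graphs and strongly regular graphs, and checked it for $n\leq9$. We prove it for all large graphs, in a stronger form.

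\begin{thm}\label{thm:unweighted}
Let $G$ be a graph on $n$ vertices. Put $k=\nn(A_G)$ and $\ell=\nn(A_{\Gc})$, and suppose that $k\leq\ell$. Then $\ell=\Omega(n/\log(2k))$. If $n\geq1000$, then $k\ell\geq n$.
\end{thm}

Section~\ref{sec:nested} contains the proof of Theorem~\ref{thm:nested} and the construction behind Theorems~\ref{thm:main} and~\ref{thm:gaps}. Theorems~\ref{thm:lower} and~\ref{thm:unweighted} are proved in Sections~\ref{sec:cliques} and~\ref{sec:unweighted}, and Section~\ref{sec:conclusion} lists what remains open. A normalization lemma of Chen and Zhang, used in Section~\ref{sec:cliques}, is proved in Appendix~\ref{sec:scaling} for completeness.

\section{Inertia bound via nested sequences}\label{sec:nested}
We start with Theorem~\ref{thm:nested}. The weighted adjacency matrix is built by repeated doubling, and the weight used at each step comes from a classical lemma of Finsler \cite{Fin}.

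\begin{lem}\label{lem:finsler}
Let $A$ and $M$ be real symmetric matrices of the same order, with $M$ positive semidefinite. If $A$ is negative definite on $\ker M$, then $A-TM$ is negative definite for some $T>0$.
\end{lem}
\begin{proof}
Otherwise, for every positive integer $T$ there is a unit vector $g_T$ with $g_T^\top Ag_T\geq T\,g_T^\top Mg_T\geq0$. A limit point $g$ of these vectors is a unit vector with $g^\top Mg=0$ and $g^\top Ag\geq0$. The first relation gives $g\in\ker M$, contradicting the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $K_c$ be the column space of $M_c$, so that $\ker M_c=K_c^\perp$. Split each vector indexed by $\{0,1\}^c$ into two halves according to the last coordinate, and put
\[
\widetilde K_c=\{(h,h):h\in K_c\}.
\]
The sequence being nested means that $\widetilde K_c\subseteq K_{c+1}$ for $c<m$. Starting from the $1\times1$ matrix $A_0=0$, define
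\[
A_c=\begin{pmatrix}A_{c-1}&T_cM_c\\ T_cM_c&A_{c-1}\end{pmatrix}
\qquad(1\leq c\leq m).
\]
We show by induction that the numbers $T_c>0$ can be chosen so that $A_c$ is negative definite on $\widetilde K_c^\perp$.

First, $A_{c-1}$ is negative definite on $\ker M_c$. For $c=1$ this holds because $\ker M_1=0$. For $c>1$ it follows from the induction hypothesis, since $\ker M_c=K_c^\perp\subseteq\widetilde K_{c-1}^\perp$. By Lemma~\ref{lem:finsler}, we may choose $T_c$ such that $A_{c-1}-T_cM_c$ is negative definite.

Now write a nonzero vector of $\widetilde K_c^\perp$ as $v=(f+g,f-g)$. Orthogonality to $\widetilde K_c$ means that $f\in\ker M_c$. Therefore
\begin{align*}
v^\top A_cv&=2f^\top(A_{c-1}+T_cM_c)f+2g^\top(A_{c-1}-T_cM_c)g\\
&=2f^\top A_{c-1}f+2g^\top(A_{c-1}-T_cM_c)g<0,
\end{align*}
which completes the induction.

The matrix $A_m$ has zero diagonal. If $c$ is the last coordinate in which $x$ and $y$ differ, then $A_m(x,y)=T_cM_c(x_{<c},y_{<c})$. Hence $A_m$ is a real weighted adjacency matrix of $G$. It is negative definite on a subspace of codimension $\dim\widetilde K_m=\rank M_m$, so $\nn(A_m)\leq\rank M_m$.
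\end{proof}

To apply the theorem, we need many positive semidefinite matrices that have the same small column space but different zeros.

\begin{lem}\label{lem:gadget}
For every positive integer $b$, there are a space $K$ of real functions on $\{0,1\}^b$ and a random positive semidefinite matrix $Q$ indexed by $\{0,1\}^b$ with the following properties.
\begin{enumerate}
\item The space $K$ contains the constants, and $\dim K\leq8b+1$.
\item The column space of $Q$ is always equal to $K$.
\item For all distinct $a,a'\in\{0,1\}^b$, we have $\Pr[Q(a,a')=0]\geq\frac1{32b}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N=8b$. By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains at most an $e^{-N/8}\leq2^{-b}$ fraction of $\{-1,1\}^N$. Choosing words greedily, we obtain a map $u\colon\{0,1\}^b\to\{-1,1\}^N$ such that $u(a)$ and $u(a')$ differ in more than $N/4$ places whenever $a\neq a'$. Let $K$ be the span of the functions $1,u_1,\dots,u_N$. Choose $i$ and $h$ independently and uniformly from $[N]=\{1,\dots,N\}$, and set
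\[
Q(a,a')=2h+\langle u(a),u(a')\rangle+Nu_i(a)u_i(a').
\]
Then $Q=UDU^\top$, where the columns of $U$ are $1,u_1,\dots,u_N$ and $D$ is diagonal with positive diagonal entries. So $Q$ is positive semidefinite with column space $K$.

Fix $a\neq a'$. With probability at least $\frac1N\cdot\frac14$, the number $h$ is the Hamming distance between $u(a)$ and $u(a')$, and these two words differ in place $i$. In that case $Q(a,a')=2h+(N-2h)-N=0$.
\end{proof}

The next proposition contains the construction. Its parameter $b$ trades the bound for the graph against the bound for the complement.

\begin{prop}\label{prop:tradeoff}
Let $m\geq2$ and $1\leq b\leq m$ be integers. There are a graph $G$ on $2^m$ vertices and a symmetric integer matrix $B$ fitting $\Gc$ such that
\[
\nn(G)\leq(8b+1)^{m/b}
\qquad\text{and}\qquad
\rank B\leq\exp\bigl(O(b(b+\log m)\log m)\bigr).
\]
\end{prop}
\begin{proof}
Cut $[m]$ into consecutive \emph{blocks} $W_1,\dots,W_p$, where $p=\lceil m/b\rceil$ and every block except possibly the last has $b$ elements. Write $x^w$ for the restriction of $x\in\{0,1\}^m$ to $W_w$, and $j(c)$ for the index of the block containing the coordinate $c$. For every pair $(w,c)$ with $w<j(c)$, let $Q_{w,c}$ be an independent copy of the random matrix in Lemma~\ref{lem:gadget}. Set
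\[
L=\lceil64b\log(2m)\rceil,\qquad d=\lceil64b\log(4^bm)\rceil.
\]

\begin{claim}\label{cl:random}
With positive probability, the following holds. Let $I\subseteq[p-1]$ and $C\subseteq[m]$ satisfy $|I|=L$, $|C|=d$, and $w<j(c)$ for all $w\in I$ and $c\in C$. For each $w\in I$, let $a_w,a'_w$ be distinct elements of $\{0,1\}^b$. Then $Q_{w,c}(a_w,a'_w)=0$ for some $w\in I$ and $c\in C$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:random}]
There are at most $(4^bm)^Lm^d$ choices of $I$, $C$ and the pairs $(a_w,a_w')$. By independence, a given choice fails with probability at most
\[
\exp\left(-\frac{Ld}{32b}\right)
=\exp\left(-L\cdot\frac d{64b}\right)\exp\left(-d\cdot\frac L{64b}\right)
\leq(4^bm)^{-L}(2m)^{-d}.
\]
The expected number of failures is thus at most $2^{-d}<1$.
\end{proof}

Fix matrices $Q_{w,c}$ with this property. For $c\in[m]$, define
\[
M_c(x_{<c},y_{<c})=\prod_{w<j(c)}Q_{w,c}(x^w,y^w),
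\]
where an empty product is $1$. This is the Kronecker product of the matrices $Q_{w,c}$ and an all-one matrix, so it is positive semidefinite. Its column space is spanned by the functions
\[
x_{<c}\longmapsto\prod_{w<j(c)}f_w(x^w),\qquad f_w\in K.
\]
Since $1\in K$, the sequence $M_1,\dots,M_m$ is nested. Let $G$ be its graph. Theorem~\ref{thm:nested} gives
\[
\nn(G)\leq(\dim K)^{p-1}\leq(8b+1)^{m/b}.
\]

We now define $B$. For $S\subseteq[m]$, let $I(S)$ consist of the $L$ smallest elements of the set $\{j(c):c\in S\}$, or of all its elements if there are fewer than $L$. Put $\varphi_S(x,y)=1$ if
\begin{itemize}
\item[(a)] $x_c\neq y_c$ for every $c\in S$, and
\item[(b)] $Q_{w,c}(x^w,y^w)\neq0$ for all $w\in I(S)$ and $c\in S$ with $w<j(c)$,
\end{itemize}
and put $\varphi_S(x,y)=0$ otherwise. Let
\[
B(x,y)=\sum_{S\subseteq[m]}(-1)^{|S|}\varphi_S(x,y).
\]
This is a symmetric integer matrix. The next claim is the familiar cancellation showing that a cone has reduced Euler characteristic zero.

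\begin{claim}\label{cl:fit}
The matrix $B$ fits $\Gc$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:fit}]
By (a), only subsets of $\Delta=\{c:x_c\neq y_c\}$ contribute to $B(x,y)$. In particular, $B(x,x)=1$. Suppose that $xy$ is an edge of $G$, and let $c=\max\Delta$. By the definition of $G$,
\begin{equation}\label{eq:edge}
Q_{w,c}(x^w,y^w)\neq0\qquad\text{for every }w<j(c).
\end{equation}
Let $S\subseteq\Delta\setminus\{c\}$. Then $I(S\cup\{c\})$ is either $I(S)$ or $I(S)\cup\{j(c)\}$. The index $w=j(c)$ imposes no condition in (b), because no element of $\Delta$ lies in a later block. So the conditions (b) for $S\cup\{c\}$ are those for $S$ together with some of the conditions \eqref{eq:edge}. Hence $\varphi_{S\cup\{c\}}(x,y)=\varphi_S(x,y)$. The terms of $B(x,y)$ therefore cancel in pairs, and $B(x,y)=0$.
\end{proof}

\begin{claim}\label{cl:rank}
We have $\rank B\leq(m+1)^{L+d}\,2^{bL+d}$.
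\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:rank}]
Suppose that $\varphi_S(x,y)=1$ for some $x,y$, and let
\[
S'=\{c\in S:j(c)\notin I(S)\}.
\]
We show that $|S'|<d$. If not, then $S'$ is nonempty, so $|I(S)|=L$ and $w<j(c)$ for all $w\in I(S)$ and $c\in S'$. By (a), we have $x^w\neq y^w$ for every $w\in I(S)$. Condition (b) now contradicts Claim~\ref{cl:random}, applied to $I(S)$, any $d$ elements of $S'$, and the pairs $(x^w,y^w)$.

The conditions defining $\varphi_S$ involve only the coordinates in $S'$ and in the blocks indexed by $I(S)$. Thus every column of $B$ is a sum of functions of $x$, each depending only on the coordinates in some set $R$ that is a union of at most $L$ blocks and at most $d$ further coordinates. There are at most $(m+1)^{L+d}$ such sets $R$. For each of them, the functions depending only on $R$ form a space of dimension $2^{|R|}\leq2^{bL+d}$.
\end{proof}

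Since $L=O(b\log m)$ and $d=O(b(b+\log m))$, the proposition follows.
\end{proof}

Our main result is the balanced case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:tradeoff} with $m=\lceil\log_2n\rceil$ and $b=\lceil m^{1/3}\rceil$. Both of its bounds become $\exp(O(m^{2/3}\log m))$. Let $G_n$ be an induced subgraph on $n$ vertices, and let $B_n$ be the corresponding principal submatrix of $B$. Interlacing gives the required bound on $\nn(G_n)$.

The matrix $B_n-I$ is a real weighted adjacency matrix of $\overline{G_n}$, and all but $\rank B_n$ of its eigenvalues equal $-1$. Hence $\nn(\overline{G_n})\leq\rank B_n\leq\rank B$.
\end{proof}

\begin{remark}
For these parameters, Claim~\ref{cl:random} involves only $n^{o(1)}$ bad events. The conditional probability of each, given some of the matrices $Q_{w,c}$, is an explicit product. The method of conditional expectations therefore constructs $G_n$ deterministically in time polynomial in $n$.
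\end{remark}

\begin{remark}\label{rem:offdiagonal}
One can instead take $b$ to be a large constant. For every $\varepsilon>0$ and all large $n$, this gives a graph on $n$ vertices with $\nn(G)\leq n^\varepsilon$ and $\nn(\Gc)\leq\exp(O_\varepsilon((\log\log n)^2))$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Keep $G_n$ and $B_n$ as above. The integer matrix $B_n$ fits $\overline{G_n}$ over every field $\FF$, and its rank over $\FF$ is at most its rank over $\R$. By \eqref{eq:barrier},
\[
\cH(G_n;\FF)\geq\frac n{\rank B_n}=n^{1-o(1)}.
\]

Let $H_4$ be the path on four vertices. For $n=4r>4$, let $G=G_r$ (any graph on two vertices if $r=2$). Form $H_n$ by replacing the vertices of the path, in order, by copies of $G,\Gc,\Gc,G$, and joining consecutive copies completely. The complement of the path is again a path, with the end vertices and the inner vertices exchanged. Hence $H_n$ is self-complementary. Giving weight zero to all edges between the copies shows that
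\[
\nn(H_n)\leq2\nn(G)+2\nn(\Gc).
\]
Finally, let $\sigma$ be an isomorphism from $H_n$ to its complement. The $n$ pairs $(v,\sigma(v))$ form an independent set in the strong square of $H_n$, so $\Theta(H_n)\geq\sqrt n$. The inequality $\vartheta\geq\Theta$ is Lov\'asz's theorem \cite{Lov}.
\end{proof}

\section{Inertia and cliques}\label{sec:cliques}
In this section we prove Theorem~\ref{thm:lower}. Ramsey's theorem and the inertia bound give only $\log n=O(k\log(2\omega))$. To replace $k$ by roughly $\sqrt k$, we use the random half-space argument from Rothvoss's proof \cite{Rot} of Lovett's bound \cite{Lovett} on the communication complexity of low-rank matrices. It applies to the inertia because of the following normalization, which is contained in \cite[Lemma 2.1 and Section 3]{CZ} and is proved in Appendix~\ref{sec:scaling}.

\begin{lem}[Chen--Zhang]\label{lem:scaling}
Let $G$ be a graph on $n$ vertices with $\nn(G)\leq k$. There are a weighted adjacency matrix $A$ of $G$ and complex unit vectors $p_x,q_x$ such that $A(x,y)=\langle p_x,q_y\rangle$ for all vertices $x,y$, and
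\[
\sum_{x,y}|A(x,y)|^2\geq\frac{n^2}{4k}-\frac n4.
\]
\end{lem}

\begin{lem}\label{lem:pair}
For every positive integer $k$ and every $0<\varepsilon\leq\frac12$, there is $\rho\in(0,1)$ with $\log(1/\rho)=O(\sqrt k\log(k/\varepsilon))$ such that the following holds. Every graph $G$ on $n\geq2k$ vertices with $\nn(G)\leq k$ has vertex sets $X,Y$, each of size at least $\rho n$, such that every vertex of $X$ has at least $(1-\varepsilon)|Y|$ neighbors in $Y$.
\end{lem}
\begin{proof}
Take $A$ from Lemma~\ref{lem:scaling}, so that $\sum|A(x,y)|^2\geq n^2/(8k)$. Put $\eta=1/(8\sqrt k)$. For some $\zeta\in\{\pm1,\pm i\}$, the numbers $a_{xy}=\operatorname{Re}(\zeta A(x,y))$ satisfy
\[
\sum_{x,y}\max\{a_{xy},0\}^2\geq\frac{n^2}{32k}=2\eta^2n^2.
\]
As $a_{xy}\leq1$, at least $\eta^2n^2$ ordered pairs have $a_{xy}\geq\eta$. Absorbing $\zeta$ into the vectors and separating real and imaginary parts, we can write $a_{xy}=\langle p_x,q_y\rangle$ with real unit vectors.

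Let $t$ be the least integer with $\eta^2(1+\eta/2)^t\geq3/\varepsilon$. Then $t=O(\sqrt k\log(k/\varepsilon))$. Take independent standard Gaussian vectors $g_1,\dots,g_t$, and let
\[
X_0=\{x:\langle g_r,p_x\rangle>0\text{ for all }r\},\qquad
Y=\{y:\langle g_r,q_y\rangle>0\text{ for all }r\}.
\]
By rotational invariance,
\[
\Pr[x\in X_0,\ y\in Y]=4^{-t}\left(1+\frac2\pi\arcsin a_{xy}\right)^t.
\]
This is at least $4^{-t}(1+\eta/2)^t$ if $a_{xy}\geq\eta$. It equals $4^{-t}$ if $xy$ is not an edge, including when $x=y$. Let $Z$ count the pairs $(x,y)\in X_0\times Y$ that are not edges. Then
\[
\mathbb E\left[|X_0||Y|-\frac{2Z}\varepsilon\right]
\geq4^{-t}n^2\left(\frac3\varepsilon-\frac2\varepsilon\right)\geq4^{-t}n^2.
\]
So in some outcome $|X_0|,|Y|\geq4^{-t}n$ and $Z\leq\varepsilon|X_0||Y|/2$. At least half of the vertices of $X_0$ then have at least $(1-\varepsilon)|Y|$ neighbors in $Y$. Let $X$ consist of these vertices, and take $\rho=4^{-t}/2$.
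\end{proof}

We pass from dense pairs to cliques by a doubling argument in the manner of Erd\H{o}s and Hajnal \cite{EH}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho$ be given by Lemma~\ref{lem:pair} with $\varepsilon=1/(2\omega)$. We show by induction on $i$ that, if $2^i\leq2\omega$, then every set $U$ of at least $2k(2/\rho)^i$ vertices contains a clique of size $2^i$.

The case $i=0$ is trivial. For $i\geq1$, apply Lemma~\ref{lem:pair} to $G[U]$, which has inertia at most $k$. By induction, $X$ contains a clique of size $2^{i-1}\leq\omega$. Its vertices have at least
\[
(1-\omega\varepsilon)|Y|\geq\frac{\rho|U|}2\geq2k(2/\rho)^{i-1}
\]
common neighbors in $Y$. These contain a second clique of size $2^{i-1}$, and the union of the two cliques completes the induction.

For $i=\lfloor\log_2\omega\rfloor+1$ there is no clique of size $2^i$. Hence $n<2k(2/\rho)^i$, which gives \eqref{eq:clique}.

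For the last assertion, let $\ell=\nn(\Gc)$. We may assume that $n$ is large and that $k\ell\leq(\log n)^4$. Since $\omega\leq\ell$, both logarithms on the right of \eqref{eq:clique} are $O(\log\log n)$. Therefore $k=\Omega((\log n)^2/(\log\log n)^4)$. The same bound holds for $\ell$ by symmetry.
\end{proof}

\section{The unweighted inertia}\label{sec:unweighted}
If $A_G$ and $A_{\Gc}$ both have few nonnegative eigenvalues, then most eigenvalues of $A_G$ lie in $(-1,0)$. This connection was studied by Wocjan and Elphick \cite{WE}. We limit the number of such eigenvalues using the integrality of the characteristic polynomial. As usual, $J$ denotes the all-one matrix.

\begin{lem}\label{lem:integral}
Let $G$ have $n$ vertices, and let $k=\nn(A_G)\geq3$ and $\ell=\nn(A_{\Gc})$. Put $\tau=\frac32(1+\sqrt k)$ and $c_k=\log(2\tau)-1-\frac1{2\tau}$. Then
\begin{equation}\label{eq:integral}
\left(\log2-\tfrac13\right)n\leq k\log(2n)+c_k\ell.
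\end{equation}
\end{lem}
\begin{proof}
Write $A=A_G$. The matrix $A_{\Gc}=J-I-A$ is positive semidefinite on the span of the eigenvectors of $A$ with eigenvalue at most $-1$. So $A$ has at most $\ell$ such eigenvalues, and at least $n-k-\ell$ eigenvalues in $(-1,0)$.

The product of the nonzero eigenvalues of the integer matrix $A^2+A$ is a nonzero integer. For an eigenvalue $\lambda$ of $A$, the number $|\lambda(\lambda+1)|$ is at most $n^2$ if $\lambda>0$, at most $\frac14$ if $-1<\lambda<0$, and at most $(|\lambda|-\frac12)^2$ if $\lambda<-1$. Taking logarithms, we get
\begin{equation}\label{eq:logs}
(n-k-\ell)\log2\leq k\log n+\sum_{\lambda<-1}\log\left(|\lambda|-\tfrac12\right).
\end{equation}

Next we use an estimate of Mohar \cite{Moh}. Let $\Pi$ be the orthogonal projector onto the positive eigenspaces of $A$, which has rank at most $k$. Since $\tr A=0$ and every entry of $A-\frac12J$ is $\pm\frac12$, the Cauchy--Schwarz inequality gives
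\[
\sum_{\lambda<0}|\lambda|=\tr(\Pi A)
=\tfrac12\tr(\Pi J)+\tr\bigl(\Pi(A-\tfrac12J)\bigr)
\leq\frac n2+\frac{\sqrt k\,n}2=\frac{\tau n}3.
\]
We have $\log y\leq y/\tau+\log\tau-1$ for all $y>0$. Also $\log\tau-1-\frac1{2\tau}>0$, because $\tau>4$. Hence the sum in \eqref{eq:logs} is at most
\[
\frac n3+\ell\left(\log\tau-1-\frac1{2\tau}\right),
\]
and rearranging gives \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
If $k=1$, then $G$ is complete and $\ell=n$. Suppose that $k=2$. For odd $r\geq3$, the complement of the cycle $C_r$ has the three nonnegative eigenvalues $r-3$, $2\cos(\pi/r)-1$ and $2\cos(\pi/r)-1$. By interlacing, $\Gc$ has no induced odd cycle. So $\Gc$ is bipartite, and $\ell\geq\alpha(\Gc)\geq n/2$. Both assertions hold in these two cases, and we now assume that $k\geq3$.

Note that $\log2-\frac13>0.359$ and $c_k=O(\log(2k))$. If $k\log(2n)\leq n/6$, then \eqref{eq:integral} gives $\ell=\Omega(n/\log(2k))$. Otherwise $\ell\geq k>n/(6\log(2n))$ and $\log(2n)=O(\log(2k))$, so the same bound holds.

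Finally, suppose that $n\geq1000$ and $k\ell<n$. Then $k<\sqrt n$, and dividing \eqref{eq:integral} by $n$ gives
\begin{equation}\label{eq:numeric}
0.359<\frac{k\log(2n)}n+\frac{c_k}k.
\end{equation}
As a function of a real variable $k\geq3$, the quantity $c_k$ is increasing, with
\[
k\,\frac{dc_k}{dk}=\left(1+\frac1{2\tau}\right)\frac{\sqrt k}{2(1+\sqrt k)}<\frac9{16}<c_3.
\]
So $c_k/k$ is decreasing. We have $c_3/3<0.328$, $c_5/5<0.235$ and $c_{16}/16<0.103$. For $n\geq1000$ we also have $\log(2n)/n<0.0077$ and $\log(2n)/\sqrt n<0.241$. Thus the right side of \eqref{eq:numeric} is less than
\[
\begin{cases}
4\cdot0.0077+0.328&\text{if }3\leq k\leq4,\\
15\cdot0.0077+0.235&\text{if }5\leq k\leq15,\\
0.241+0.103&\text{if }16\leq k<\sqrt n.
\end{cases}
\]
Each of these is less than $0.359$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
We close with the questions that our results leave open.

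\subsection{Inertia and Ramsey graphs}
Theorem~\ref{thm:main} settles the second part of Question~\ref{q:main}. For the first part, we have shown that
\[
(\log n)^{4-o(1)}\leq\min_{|V(G)|=n}\nn(G)\,\nn(\Gc)\leq\exp\bigl((\log n)^{2/3+o(1)}\bigr),
\]
and we do not know the true order of growth.

\begin{ques}
Can the exponent $2/3$ be lowered to $1/2$, matching the Frankl--Wilson graphs? Can $\nn(G)$ and $\nn(\Gc)$ both be polylogarithmic in $n$?
\end{ques}

By \eqref{eq:barrier}, at most one of several edge-disjoint graphs on the same $n$ vertices has real minrank below $\sqrt n$. Our construction therefore does not extend directly to more colors.

\begin{ques}
Can the edges of $K_n$ be partitioned into three spanning subgraphs, each of inertia $n^{o(1)}$?
\end{ques}

\subsection{Inertia and the Lov\'asz theta function}
Theorem~\ref{thm:gaps} gives the optimal exponent for the ratio of the minrank to the inertia. For the theta function it raises Ihringer's exponent $1/4$ to $1/2$.

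\begin{ques}
Are there graphs on $n$ vertices with $\nn(G)=n^{o(1)}$ and $\vartheta(G)=n^{1-o(1)}$?
\end{ques}

\subsection{Unweighted adjacency matrices}
After Theorem~\ref{thm:unweighted}, the conjecture that $\nn(A_G)\,\nn(A_{\Gc})\geq n$ remains open only for $10\leq n\leq999$. The theorem also shows that $\nn(A_G)+\nn(A_{\Gc})=\Omega(n/\log n)$. We do not know whether this sum is always linear in $n$; see \cite{WE} for related conjectures.

\appendix

\section{Normalization via diagonal scaling}\label{sec:scaling}
We reproduce the argument of Chen and Zhang \cite{CZ}. For a Hermitian matrix $H$, write $H=H_+-H_-$ for its decomposition into positive and negative spectral parts.

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Choose a weighted adjacency matrix $A_0$ with $\nn(A_0)\leq k$. For small $\delta>0$, the matrix $C=A_0+\delta I$ has at most $k$ positive eigenvalues. Consider $\tr((DCD)_+)$ as a function of a positive diagonal matrix $D$ of determinant $1$. This function is continuous and at least $\tr(DCD)=\delta\tr(D^2)$, so it attains a minimum. Let $H=DCD$ for a minimizing $D$. By Sylvester's law of inertia, $\rank H_+\leq k$.

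The diagonal entries of $H$, and hence those of $H_+$, are positive. Let $E$ be the positive diagonal matrix of determinant $1$ for which $EH_+E$ has constant diagonal. Since $EH_+E$ and $EH_+E-EHE$ are positive semidefinite, we have
\[
\tr((EHE)_+)\leq\tr(EH_+E)\leq\tr(H_+),
\]
where the second step is the inequality of arithmetic and geometric means. Minimality forces equality, so $H_+$ has constant diagonal. Multiplying $H$ by a positive scalar, we may assume that this constant is $\frac12$.

Let $\Lambda$ be the diagonal part of $H$, whose diagonal entries lie in $(0,\frac12]$. Then
\[
A=H-\Lambda=H_+-(H_-+\Lambda)
\]
is a weighted adjacency matrix of $G$. The matrices $H_+$ and $H_-+\Lambda$ are positive semidefinite with diagonal $\frac12$, so they are Gram matrices of vectors $u_x$ and $v_x$ of squared length $\frac12$. The unit vectors $p_x=(u_x,v_x)$ and $q_x=(u_x,-v_x)$ satisfy $A(x,y)=\langle p_x,q_y\rangle$. Finally,
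\[
\sum_{x,y}|A(x,y)|^2=\tr(H^2)-\tr(\Lambda^2)\geq\frac{(\tr H_+)^2}k-\frac n4=\frac{n^2}{4k}-\frac n4.\qedhere
\]
\end{proof}

\end{document}
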